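\documentclass{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb,cite}

\newcommand{\mrd}{\mathrm d}
\newcommand{\mre}{\mathrm e}
\newcommand{\mean}[1]{\left\langle #1 \right\rangle}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcH}{\mathcal{H}}

\begin{document}
\title{Cycle-resolved bounds on current fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the affinity- and topology-dependent bound of Pietzonka, Barato and Seifert on current fluctuations in Markov networks. The new bound contains an additional sum over all cycles, weighted with Hill's cycle fluxes, which is positive for every current that is not proportional to the entropy production. It holds at finite times, remains non-trivial at stall, and is exact in linear response for all currents. We also find the optimal bound for given topology, affinities and mean current. Finally, we prove that the net number of completions of any single cycle obeys the bound for an isolated ring, whatever the rest of the network. This settles a conjecture of Polettini, Falasco and Esposito.
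\end{abstract}

\paragraph{Introduction.}
Thermodynamics limits how regular a current in a non-equilibrium steady state can be. For typical fluctuations, this limit is the thermodynamic uncertainty relation \cite{bara15}. For fluctuations of any size, it is a parabolic lower bound on the scaled cumulant generating function \cite{piet15,ging16}, which also holds at finite times \cite{horo17}. Pietzonka, Barato and Seifert \cite{piet16} replaced the parabola by a hyperbolic cosine that depends on the entropy production and on the smallest positive affinity per step among all cycles. Their bound treats the network like a single ring. It is therefore blind to fluctuations transverse to the mean current vector, and it is weakened by cycles that do not contribute to the observed current.

Later refinements mostly use information on individual edges. The parabola has been tightened by optimizing over cycle currents \cite{pole16}, which leads to a non-equilibrium conductance matrix \cite{vroy18}. Bounds on the variance have been formulated with absolute currents or with the traffic along the edges \cite{fala20,shir21,meer26}. Closest to our approach, Polettini, Falasco and Esposito \cite{pole22} studied Hill's cycle currents, which count the loops closed by a trajectory. They stated an uncertainty relation involving only the cycles through an observed edge, and showed that a single cycle current obeys such a relation at short times. They conjectured its long-time version on numerical evidence.

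Here, we derive a bound that resolves the contributions of different cycles and contains the one of Ref.~\cite{piet16} as a special case. The main new tool is an inequality between the conductances of cycles and those of edges, valid arbitrarily far from equilibrium. A second argument, which compares a cycle with an isolated ring, proves the conjecture of Ref.~\cite{pole22} in a stronger form.

\paragraph{Setup.}
Consider a finite, connected Markov network with stationary distribution $p_i$. An edge $e$ from $i$ to $j$ has rates $k_e^+\equiv k_{ij}>0$ and $k_e^-\equiv k_{ji}>0$. Its one-way fluxes, current and force are
\begin{equation}
Q_e^+\equiv p_ik_{ij},\qquad Q_e^-\equiv p_jk_{ji},\qquad J_e\equiv Q_e^+-Q_e^-,\qquad f_e\equiv\log(Q_e^+/Q_e^-).
\end{equation}
We orient the edges such that $J_e\geq0$. The entropy production is $\sigma\equiv\vec f\cdot\vec J$. With $X_e(t)$ the net number of jumps along $e$ in a stationary trajectory of length $t$, we define
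\begin{equation}
\lambda_t(\vec y)\equiv\frac1t\log\mean{\mre^{\vec y\cdot\vec X(t)}},\qquad \lambda(\vec y)\equiv\lim_{t\to\infty}\lambda_t(\vec y).
\end{equation}
A single current with increments $d_e$ corresponds to $\vec y=z\vec d$ and has the mean $J_d\equiv\vec d\cdot\vec J$.

A cycle $C$ is a closed self-avoiding path along $n_C$ distinct edges. We set $\chi^C_e=\pm1$ if it runs along or against $e$, and $\chi_e^C=0$ otherwise. For any edge vector we write $y_C\equiv\vec\chi^C\cdot\vec y$. The affinity is $\mcA_C\equiv f_C=\log(\Pi_C^+/\Pi_C^-)$, where $\Pi_C^\pm$ are the products of the rates in the two directions. The sum $\sum_C$ runs once over \emph{all} cycles, each oriented such that $\mcA_C\geq0$.

If every loop is erased as soon as the trajectory closes it, the cycle $C$ is erased in its two directions at the rates \cite{hill,jian04}
\begin{equation}
w_C^\pm=\Pi_C^\pm F_C/Z.
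\label{eq:hill}
\end{equation}
Here, $F_C$ is the sum of the rate products of all spanning forests directed towards the states of $C$. Likewise, $F_i$ is the sum over spanning trees directed towards $i$, $Z\equiv\sum_iF_i$, and $p_i=F_i/Z$. Hill's cycle currents are $\mcJ_C\equiv w_C^+-w_C^-$. Using the logarithmic mean $\Lambda(u,v)\equiv\int_0^1u^sv^{1-s}\mrd s$, we define the conductances
\begin{equation}
\Lambda_e\equiv\Lambda(Q_e^+,Q_e^-)=J_e/f_e,\qquad \Lambda_C\equiv\Lambda(w_C^+,w_C^-)=\mcJ_C/\mcA_C.
\end{equation}
They remain positive when the force or the affinity vanishes.

An asymmetric random walk with unit mean current and affinity $f>0$ per step has the generating function
\begin{equation}
\ell(y,f)\equiv\frac{\cosh(y+f/2)-\cosh(f/2)}{\sinh(f/2)}.
\end{equation}
We set $\mu(x,a)\equiv\ell(ax,a)/a$, with the limit $\mu(x,0)=x(1+x)$. For $\sigma>0$, the bound of Ref.~\cite{piet16} reads
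\begin{equation}
\lambda(\vec y)\geq\sigma\mu(x,a^*),\qquad x\equiv\vec y\cdot\vec J/\sigma,
\label{eq:old}
\end{equation}
where $a^*$ is the smallest positive value of $\mcA_C/n_C$. Its proof rests on a decomposition $\vec J=\sum_\beta j_\beta\vec\chi^\beta$ into \emph{uniform} cycles, which have $j_\beta>0$, $\chi_e^\beta\geq0$ and $\mcA_\beta>0$. Such a decomposition always exists \cite{piet16}, and it shows that $a^*\leq\sigma/\sum_eJ_e$.

\paragraph{Main result.}
For $\sigma>0$, all $t$ and $\vec y$, and every $a$ with $0\leq a\leq\sigma/\sum_eJ_e$, we prove
\begin{equation}
\lambda_t(\vec y)\geq\sigma\mu(x,a)+b(a)\sum_C\Lambda_C\,(y_C-x\mcA_C)^2,\qquad b(a)\equiv\frac{a}{\mre^a-1}.
\label{eq:main}
\end{equation}
For $a=a^*$, this is the bound \eqref{eq:old} plus a term that is strictly positive unless $y_C\propto\mcA_C$ for all cycles. For $a=0$, where $b=1$, it implies for the diffusion coefficient $D$ of any current
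\begin{equation}
D\equiv\tfrac12\partial_z^2\lambda(z\vec d)\big|_{z=0}\geq\sum_C\Lambda_C\,d_C^2.
\label{eq:D}
\end{equation}
Only cycles that contribute to the current enter this relation. It remains non-trivial at stall, $J_d=0$, where \eqref{eq:old} reduces to $\lambda\geq0$. By the Cauchy--Schwarz inequality, it implies the local relation $D\geq J_d^2/\sum_{C:d_C\neq0}\mcJ_C\mcA_C$ stated for single edges in Ref.~\cite{pole22}.

Equation~\eqref{eq:main} belongs to a more general family. Split $\vec J=\sum_\beta\vec J^\beta$ into non-zero flows with $J^\beta_e\geq0$ that obey Kirchhoff's law, and set $\sigma_\beta\equiv\vec f\cdot\vec J^\beta$ and $x_\beta\equiv\vec y\cdot\vec J^\beta/\sigma_\beta$. For $0\leq a_\beta\leq\sigma_\beta/\sum_eJ_e^\beta$ and $0\leq\theta\leq\min_\beta b(a_\beta)$,
\begin{equation}
\lambda_t(\vec y)\geq\sum_\beta\sigma_\beta\,\mu(x_\beta,a_\beta)+\theta\Big[\sum_C\Lambda_Cy_C^2-\sum_\beta\sigma_\beta x_\beta^2\Big].
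\label{eq:general}
\end{equation}
Taking uniform cycles as the flows and $\theta=0$ gives
\begin{equation}
\lambda_t(\vec y)\geq\sum_\beta j_\beta n_\beta\,\ell(y_\beta/n_\beta,\mcA_\beta/n_\beta).
\label{eq:uniform}
\end{equation}
This bound also implies \eqref{eq:old}. It is suited to strong driving, where $b(a^*)$ is small. For a current with $J_d>0$, it yields
\begin{equation}
\frac{\lambda_t(z\vec d)}{J_d}\geq\min_{C:\,\mcA_C>0,\,d_C>0}\ \frac{n_C}{d_C}\,\ell\Big(\frac{zd_C}{n_C},\frac{\mcA_C}{n_C}\Big),
\label{eq:optimal}
\end{equation}
which does not involve $\sigma$. Equation~\eqref{eq:optimal} is optimal: for every graph, every set of affinities and every $z$, its right-hand side is the infimum of $\lambda(z\vec d)/J_d$ over all compatible rates with $J_d>0$. In particular, the Fano factor $2D/J_d$ is at least the minimum of $(d_C/n_C)\coth[\mcA_C/(2n_C)]$ over the same cycles. For $\mcA_C\propto d_C$, this reduces to the bound of Refs.~\cite{bara15a,piet16}.

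Our last result concerns the net number $X_C(t)$ of times that one given cycle with $\mcA_C>0$ is erased. In general, it is not a linear combination of the $X_e$. For any network and any initial state,
\begin{equation}
\lambda_C(z)\equiv\lim_{t\to\infty}\frac1t\log\mean{\mre^{zX_C(t)}}\geq\mcJ_C\,n_C\,\ell(z/n_C,\mcA_C/n_C),
\label{eq:single}
\end{equation}
with equality for an isolated ring with uniform rates. Expansion in $z$ gives
\begin{equation}
\lim_{t\to\infty}\frac{\operatorname{Var}X_C(t)}{\mean{X_C(t)}}\geq\frac1{n_C}\coth\frac{\mcA_C}{2n_C}>\frac2{\mcA_C}.
\end{equation}
The weaker bound $2/\mcA_C$ is the conjecture of Ref.~\cite{pole22}.

\paragraph{Cycle conductances.}
We first show that every edge vector $\vec y$ satisfies
\begin{equation}
\sum_C\Lambda_Cy_C^2\leq\sum_e\Lambda_ey_e^2.
\label{eq:cond}
\end{equation}
In equilibrium, this is a consequence of Kirchhoff's spanning-tree solution of a resistor network. For general rates, we use induction on the number of edges. To this end, we admit parallel edges and edges from a state to itself, which form cycles of length two and one.

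Adding the forward transition along $e$ to a spanning tree directed towards its initial state produces a term of some $Zw_C^\pm$ whose cycle contains this transition. The only exception is a tree that already contains $e$, and these terms cancel in $Q_e^+-Q_e^-$. This gives Hill's decomposition
\begin{equation}
\vec J=\sum_C\mcJ_C\,\vec\chi^C.
\label{eq:decomp}
\end{equation}
Let $\Delta(\vec y)$ be the right-hand side minus the left-hand side of \eqref{eq:cond}, multiplied by $Z$. By \eqref{eq:decomp}, $\sum_e\Lambda_ef_ey_e=\sum_C\Lambda_C\mcA_Cy_C$ for all $\vec y$. Hence $\vec f$ is a null vector of the quadratic form $\Delta$, i.e.,
\begin{equation}
\Delta(\vec y-c\vec f)=\Delta(\vec y)\qquad\text{for all }c.
\label{eq:null}
\end{equation}

If there is only one state, every edge is a cycle and $\Delta=0$. Otherwise, pick an edge $e$ from $i$ to $j\neq i$. It suffices to treat the case $y_e=0$, for the following reason. If $e$ lies on no cycle, setting $y_e=0$ can only lower $\Delta$. If it lies on a cycle, then $ZJ_e=k_e^+F_i'-k_e^-F_j'$, where $F_i',F_j'>0$ refer to the network without $e$. Thus $f_e\neq0$ for a dense set of rates. For these rates we apply \eqref{eq:null} with $c=y_e/f_e$, and the others follow by continuity.

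We now form two smaller networks. The first is obtained by deleting $e$. The second is obtained by contracting $e$, where the remaining rates out of $i$ are multiplied by $k_e^-$ and those out of $j$ by $k_e^+$. Each term of $Zw_C^\pm$, and of $ZQ_{e'}^\pm$ for $e'\neq e$, is a product of one outgoing rate per state. The terms without a rate of $e$ are those of the first network, and there are none if this network is disconnected. Any other term contains exactly one rate of $e$, together with one rate out of the state to which this transition leads. Merging these two factors maps such terms bijectively onto those of the second network. Therefore,
\begin{equation}
ZQ_{e'}^\pm=(ZQ_{e'}^\pm)^{\rm del}+(ZQ_{e'}^\pm)^{\rm con},\qquad
Zw_C^\pm=(Zw_C^\pm)^{\rm del}+(Zw_{C\setminus e}^\pm)^{\rm con},
\end{equation}
where a cycle term is zero if its edges do not form a cycle of the respective network. Each cycle of the second network arises from exactly one $C$.

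All non-zero contributions to $w_C^\pm$ have the same forward-to-backward ratio $\mre^{\mcA_C}$, and $y_{C\setminus e}=y_C$ since $y_e=0$. The cycle sum in $\Delta$ is thus exactly additive. The edge sum is superadditive, because $\Lambda$ is concave and homogeneous of degree one. Hence $\Delta\geq\Delta^{\rm del}+\Delta^{\rm con}\geq0$, which proves \eqref{eq:cond}.

\paragraph{Proof.}
We start from a finite-time, Legendre-transformed version of the ``level 2.5'' bound used in Refs.~\cite{ging16,piet16}, see also Refs.~\cite{maes08,horo17,dech18}. Define
\begin{equation}
\mcH(\vec y)\equiv\sum_e\left[Q_e^+(\mre^{y_e}-1)+Q_e^-(\mre^{-y_e}-1)\right].
\end{equation}
Let $\tilde{\vec y}$ minimize this coercive function among the vectors $y_e+\phi_j-\phi_i$ with arbitrary $\phi_i$. The conditions for a minimum state that $p_i$ is also stationary for the rates $k_e^\pm\mre^{\pm\tilde y_e}$. Let $\tilde{\vec J}$ be the current of this modified process. The relative entropy of its trajectories with respect to the original ones is $t[\tilde{\vec y}\cdot\tilde{\vec J}-\mcH(\tilde{\vec y})]$. Jensen's inequality and Kirchhoff's law for $\tilde{\vec J}$ then give
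\begin{equation}
\lambda_t(\vec y)\geq(\vec y-\tilde{\vec y})\cdot\tilde{\vec J}+\mcH(\tilde{\vec y})=\mcH(\tilde{\vec y}).
\label{eq:start}
\end{equation}
This known bound is sharper than \eqref{eq:old} and \eqref{eq:general}, but it requires the one-way fluxes along all edges. The right-hand side of \eqref{eq:general} is the same for $\vec y$ and $\tilde{\vec y}$, so it suffices to show that it bounds $\mcH(\vec y)$ for every $\vec y$.

An edge with $J_e>0$ contributes $J_e\ell(y_e,f_e)$ to $\mcH$. In \ref{sec:appa}, we show that $\ell$ is jointly convex and that, for $f,a>0$ and all $x$ and $y$,
\begin{equation}
\ell(y,f)\geq\xi y-\eta f-\kappa+b(a)\,\frac{(y-xf)^2}{f}.
\label{eq:tangent}
\end{equation}
Here, $\xi y-\eta f-\kappa$ is the tangent plane of $\ell$ at $(ax,a)$, so that $\xi x-\eta-\kappa/a=\mu(x,a)$. Setting $y=0$ and $f\to0$ shows that $\kappa\geq0$.

We apply \eqref{eq:tangent} with $x=x_\beta$ and $a=a_\beta$, multiply by $J_e^\beta$, and sum over the edges with $J_e>0$. Since $\sum_eJ_e^\beta\leq\sigma_\beta/a_\beta$ and $b(a_\beta)\geq\theta$, we obtain
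\begin{equation}
\sum_eJ_e^\beta\,\ell(y_e,f_e)\geq\sigma_\beta\,\mu(x_\beta,a_\beta)+\theta\Big[\sum_e\frac{J_e^\beta}{f_e}y_e^2-\sigma_\beta x_\beta^2\Big].
\end{equation}
The case $a_\beta=0$ follows as a limit. An edge with $J_e=0$ contributes $2\Lambda_e(\cosh y_e-1)\geq\theta\Lambda_ey_e^2$. Adding all contributions gives
\begin{equation}
\mcH(\vec y)\geq\sum_\beta\sigma_\beta\,\mu(x_\beta,a_\beta)+\theta\Big[\sum_e\Lambda_ey_e^2-\sum_\beta\sigma_\beta x_\beta^2\Big].
\label{eq:edge}
\end{equation}
Together with \eqref{eq:cond}, this proves \eqref{eq:general}. Equation~\eqref{eq:main} is the case of a single flow, because \eqref{eq:decomp} implies $\sum_C\Lambda_C(y_C-x\mcA_C)^2=\sum_C\Lambda_Cy_C^2-\sigma x^2$.

If the edge conductances are known, \eqref{eq:edge} allows one to replace $\sum_C\Lambda_Cy_C^2$ in \eqref{eq:general} by the larger form $\min_\phi\sum_e\Lambda_e(y_e+\phi_j-\phi_i)^2$. This is the conductance matrix of Ref.~\cite{vroy18}. The family then also contains the known quadratic bound, at $a_\beta=0$ and $\theta=1$.

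The function $\mu$ is convex in $x$ and obeys $\partial_a\mu=\kappa/a^2\geq0$. The right-hand side of \eqref{eq:uniform} is therefore at least $\sum_\beta\sigma_\beta\mu(x_\beta,a^*)\geq\sigma\mu(x,a^*)$, which recovers \eqref{eq:old}. The gain can be arbitrarily large. For two driven rings sharing one state, with the current measured in the first, speeding up the second leaves $p_i$ and $J_d$ unchanged while $\sigma\to\infty$. The bound on $D$ from \eqref{eq:old} then tends to zero, whereas \eqref{eq:D} and \eqref{eq:uniform} do not change.

To derive \eqref{eq:optimal}, subtract $zJ_d=z\sum_\beta j_\beta d_\beta$ from both sides of \eqref{eq:uniform}. Each term on the right becomes non-negative, since $\ell(y,f)\geq y$. We drop those with $d_\beta\leq0$. The remaining cycles satisfy $\sum_\beta j_\beta d_\beta\geq J_d$, and \eqref{eq:optimal} follows.

For its optimality, note that the affinities do not change if both rates of an edge, or all rates out of a state, are multiplied by a common factor. With these operations, we make the rates along the minimizing cycle $C$ uniform. We then attach all other states to $C$ by trees and let the rates of the remaining edges tend to zero. Finally, we let the rates out of the states off $C$ tend to infinity. Excursions into the trees then take no time and carry no net current, so $\lambda/J_d$ converges to its value for the uniform ring. This value is the right-hand side of \eqref{eq:optimal}.

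\paragraph{Individual cycles.}
We now prove \eqref{eq:single}. Let $S$ be the set of the $n_C\geq3$ states of $C$. Let $M$ be the matrix with off-diagonal entries $-k_{ij}$ and vanishing row sums. We denote by $P(s)$ the determinant of $s+M$, and by $P_U(s)$ its principal minor with the states $U$ removed. By the matrix-tree theorem, $P_i(0)=F_i$ and $P_S(0)=F_C$.

Start the trajectory in $o\in S$. Its loop-erased path is a finite, irreducible Markov chain \cite{jian04}. The variable $X_C$ counts two transitions of this chain, both of which lead to the trivial path. Thus $\lambda_C$ is the Perron eigenvalue of a tilted generator and is analytic in $z$. By the Perron--Frobenius theorem, it exceeds the leading eigenvalue $s_o$ of the process absorbed at $o$.

Eliminating the non-trivial paths from the eigenvalue equation gives $\lambda_C+M_{oo}=E_z(\lambda_C)$. Here, $E_z(s)$ is the rate of excursions from $o$, each weighted with $\mre^{zX_C-s\vartheta}$, where $\vartheta$ is its duration. Without tilt, $s+M_{oo}-E_0(s)=P/P_o$. The excursions that end with the erasure of $C$ in either direction contribute $\Pi_C^\pm P_S/P_o$ to $E_0$, by the product formula for loop-erased walks \cite{lawl10}. Hence
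\begin{equation}
s+M_{oo}-E_z(s)=\frac{P(s)-\Gamma P_S(s)}{P_o(s)},\qquad\Gamma\equiv\Pi_C^+(\mre^z-1)+\Pi_C^-(\mre^{-z}-1).
\end{equation}
The left-hand side increases for $s>s_o$. For every $o\in S$, $\lambda_C$ is therefore the largest real zero of $P-\Gamma P_S$, and $P_U(\lambda_C)>0$ whenever $U$ meets $S$.

For a start outside $S$, consider a loop-erased path $\gamma$ that meets $S$ and has the rate product $\Pi_\gamma$. By Viennot's theorem on heaps of cycles \cite{vien86}, the Laplace transform of $\mean{\mre^{zX_C(t)}}$, restricted to trajectories with erasure $\gamma$, is $\Pi_\gamma P_\gamma/(P-\Gamma P_S)$. It has a pole at the same zero, so the growth rate cannot be smaller. It thus suffices to consider $o\in S$.

Let $K(s)$ be the Schur complement of $s+M$ onto $S$, so that $\det K(\lambda_C)=P/P_S=\Gamma$. Its off-diagonal entries $-r_{ij}(s)$ and its row sums $h_i(s)$ are given by
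\begin{align}
r_{ij}(s)&=k_{ij}+\sum_{m\notin S}k_{im}\mean{\mre^{-s\vartheta};\text{ entry at }j}_m,\\
h_i(s)&=s+\sum_{m\notin S}k_{im}\mean{1-\mre^{-s\vartheta}}_m,
\end{align}
where $\vartheta$ is now the time needed to enter $S$ from $m$. The $r_{ij}(s)$ do not increase with $s$, and all $h_i(s)$ have the sign of $s$. Stationarity gives $\sum_{i\in S,m\notin S}p_ik_{im}\mean{\vartheta}_m=\sum_{m\notin S}p_m$. With $1-\mre^{-s\vartheta}\leq s\vartheta$, the numbers $q_i\equiv h_i(\lambda_C)F_i/F_C$ therefore satisfy
\begin{equation}
\sum_{i\in S}q_i\leq\lambda_C\,Z/F_C.
\label{eq:q}
\end{equation}

Now consider the isolated ring formed by the edges of $C$, with tree sums $T_i^\circ$. In \ref{sec:appb}, we show that there are antisymmetric $y_{ij}$ on its edges, adding up to $z$ along $C$, such that
\begin{equation}
q_i\geq\sum_jT_i^\circ k_{ij}\,(\mre^{y_{ij}}-1),
\label{eq:ring}
\end{equation}
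where $j$ runs over the two neighbours of $i$ on $C$. By \eqref{eq:decomp}, the fluxes $T_i^\circ k_{ij}$ carry the current $\Pi_C^+-\Pi_C^-$ through each edge. Their forces $f_e^\circ$ are positive and add up to $\mcA_C$. Summing \eqref{eq:ring} and using the convexity of $\ell$ gives
\begin{equation}
\sum_{i\in S}q_i\geq(\Pi_C^+-\Pi_C^-)\sum_{e\in C}\ell(y_e,f_e^\circ)\geq(\Pi_C^+-\Pi_C^-)\,n_C\,\ell(z/n_C,\mcA_C/n_C).
\end{equation}
With \eqref{eq:q} and \eqref{eq:hill}, this proves \eqref{eq:single}.

\paragraph{Linear response and equilibrium.}
Equation~\eqref{eq:decomp} can be written as $\vec y\cdot\vec J=\sum_C\Lambda_C\mcA_Cy_C$. In equilibrium, where $\Lambda_C=w_C^\pm\equiv w_C$, the form $\sum_Cw_Cy_C^2$ is thus the Onsager matrix. By the Einstein relation, it is also the quadratic term of $\lambda(\vec y)$. Consequently, \eqref{eq:main} becomes an equality at long times to second order in $\vec y$ and the affinities, for all currents. For \eqref{eq:old}, this is true only for the entropy current.

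Rare fluctuations in equilibrium are also constrained by \eqref{eq:cond}. With $(u)_+\equiv\max(u,0)$, Taylor's formula reads
\begin{equation}
2(\cosh y-1)=y^2+\int_0^\infty(|y|-c)_+^2\,\sinh c\,\mrd c.
\label{eq:taylor}
\end{equation}
The vector with components $\operatorname{sgn}(y_e)(|y_e|-c)_+$ has cycle sums of modulus at least $(|y_C|-cn_C)_+$. Applying \eqref{eq:cond} to it gives $\sum_e\Lambda_e(|y_e|-c)_+^2\geq\sum_Cw_Cn_C^2(|y_C|/n_C-c)_+^2$ for all $c\geq0$. Equations~\eqref{eq:start} and \eqref{eq:taylor} then yield
\begin{equation}
\lambda_t(\vec y)\geq\sum_C2w_Cn_C^2\left[\cosh(y_C/n_C)-1\right].
\label{eq:equil}
\end{equation}
For the current through one edge, $d_C\in\{0,\pm1\}$ and $D=\sum_Cw_Cd_C^2$. Replacing every $n_C$ by the number of states $N$ weakens \eqref{eq:equil} to the equilibrium bound $2N^2D[\cosh(z/N)-1]$ of Ref.~\cite{piet16}.

\paragraph{Conclusion.}
We have strengthened the hyperbolic cosine bound of Ref.~\cite{piet16} for every current that is not proportional to the entropy production. The additional term follows from the inequality \eqref{eq:cond} between cycle and edge conductances. For given topology, affinities and mean current, the bound \eqref{eq:optimal} cannot be improved. Moreover, embedding a cycle in a larger network never makes its net completions more regular than those of a uniform ring with the same length and affinity. One question that we leave open is whether \eqref{eq:uniform} remains valid with Hill's currents in place of a uniform decomposition. Equations~\eqref{eq:equil} and \eqref{eq:main} at $a=0$ establish the equilibrium case and the parabolic version of this statement.

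\appendix
\section{Proof of the lower bound on $\ell(y,f)$}
\label{sec:appa}
With $u\equiv y/2$, $v\equiv(y+f)/2$ and $\tau\equiv v-u=f/2$, we have $\ell=2\sinh u\,\sinh v/\sinh\tau$. Its derivatives are $\partial_u\ell=2\sinh^2v/\sinh^2\tau$ and $\partial_v\ell=-2\sinh^2u/\sinh^2\tau$. Along a straight line with velocity $(\dot u,\dot v)$, a second differentiation gives
\begin{equation}
\ddot\ell=\frac{4\,\mathcal E(\dot u\sinh v,\dot v\sinh u)}{\sinh^2\tau},\qquad\mathcal E(X,Y)\equiv\frac{(X^2+Y^2)\cosh\tau-2XY}{\sinh\tau}.
\end{equation}
The form $\mathcal E$ is positive definite, so $\ell$ is convex. Let $g(w)\equiv w/\sinh w$. The quantity $W\equiv\dot uv-\dot vu$ is constant along the line. Since $\mathcal E$ has unit determinant, the Cauchy--Schwarz inequality gives
\begin{equation}
W^2\leq\mathcal E(\dot u\sinh v,\dot v\sinh u)\;\mathcal E(g(v),g(u)).
\end{equation}
Now $\mathcal E(X,Y)$ is the minimum of $\int_u^v(\varphi^2+\varphi'^2)\,\mrd w$ over functions $\varphi$ with boundary values $X$ and $Y$. Moreover,
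\begin{equation}
g^2+g'^2=g^2\left[1+(\coth w-1/w)^2\right]\leq\frac{1+w^2/9}{1+w^2/3}\leq1.
\end{equation}
Hence $\mathcal E(g(v),g(u))\leq\tau$ and $\ddot\ell\geq4W^2g(\tau)^2/\tau^3$.

Take the line that leads from $(ax,a)$ at $s=0$ to $(y,f)$ at $s=1$. Then $\tau_0=a/2$, $\tau_1=f/2$ and $W=\tau_0(y-xf)/2$. The excess of $\ell(y,f)$ over the tangent plane is
\begin{equation}
\int_0^1(1-s)\,\ddot\ell\,\mrd s\geq\frac{(y-xf)^2}{f}\;\overline{g^2},
\end{equation}
where the bar denotes the average of $g(\tau_s)^2$ with the normalized weight $2\tau_0^2\tau_1(1-s)\tau_s^{-3}$.

It remains to show that $\overline{g^2}\geq b(a)=\tau_0(\coth\tau_0-1)=\mre^{-\tau_0}g(\tau_0)$. For $\tau>0$, $g$ decreases and obeys $g(\tau)\geq\mre^{-\tau}$, which settles the case $\tau_1\leq\tau_0$. For $\tau_1>\tau_0$, the weight is the density $2\tau_0^2/\tau^3$ on $[\tau_0,\infty)$, multiplied by a non-increasing factor proportional to $(\tau_1-\tau)_+$. Chebyshev's inequality for monotone functions gives
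\begin{equation}
\overline{g^2}\geq\tau_0^2\int_{\tau_0}^\infty\frac{2\,\mrd\tau}{\tau\sinh^2\tau}\geq\tau_0^2\int_{\tau_0}^\infty\left[\frac1{\tau\sinh^2\tau}+\frac{\coth\tau-1}{\tau^2}\right]\mrd\tau=b(a).
\end{equation}
The second step uses $\mre^{-\tau}\sinh\tau\leq\tau$, and the last integrand is $-\partial_\tau[(\coth\tau-1)/\tau]$.

\section{Proof of the comparison with the isolated ring}
\label{sec:appb}
Consider matrices $K=L+\operatorname{diag}(h_i)$ on $S$. Here, $L$ has vanishing row sums and off-diagonal entries $-r_{ij}\leq0$, with $r_{ij}\geq k_{ij}$ along both directions of $C$. Let $T_i$ be the tree sums of $L$. Let $G^i\geq0$ be the inverse of $L$ with state $i$ removed, and let $B$ be the adjugate of $K$. We call $K$ \emph{admissible} if all its proper principal minors are positive. Its proper principal submatrices are then non-singular M-matrices, which have non-negative inverses \cite{berm94}, and therefore $B\geq0$.

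Column $i$ of $KB=\det K\cdot\mathbf 1$ shows that $L$ maps the vector $(B_{ii}-B_{mi})_m$ to $h_mB_{mi}$ at every $m\neq i$. This vector vanishes at $m=i$. At fixed $h$, we thus have
\begin{equation}
\frac{\partial\det K}{\partial r_{ij}}\Big|_h=B_{ii}-B_{ji}=\sum_{m\neq i}G^i_{jm}h_mB_{mi}.
\label{eq:fixedh}
\end{equation}
Since $\det K=\sum_mh_mT_m+O(h^2)$ and $B_{mi}=T_i+O(h)$, the part linear in $h$ gives $\partial T_m/\partial r_{ij}=G^i_{jm}T_i$ for $m\neq i$, while $T_i$ does not depend on $r_{ij}$. In the same way, row $m$ of $BK=\det K\cdot\mathbf 1$ and $\sum_lT_lL_{li}=0$ give $B_{mi}-B_{mm}T_i/T_m=-\sum_{l\neq m}B_{ml}h_lG^m_{li}$. If the products $h_mT_m$ are kept fixed instead of $h$, we obtain
\begin{align}
\frac{\partial\det K}{\partial r_{ij}}\Big|_{hT}&=\sum_{m\neq i}G^i_{jm}h_m\Big(B_{mi}-B_{mm}\frac{T_i}{T_m}\Big)\nonumber\\
&=-\sum_{m\neq i}\sum_{l\neq m}G^i_{jm}h_mB_{ml}h_lG^m_{li}.
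\label{eq:fixedq}
\end{align}

The matrix $K(\lambda_C)$ is admissible, because its proper principal minors are $P_U/P_S>0$. Its determinant is $\Gamma$, and all its $h_i$ have the sign of $\lambda_C$. We deform it in two steps.
\begin{enumerate}
\item At fixed $h$, change the rates from $r_{ij}(\lambda_C)$ to $r_{ij}(0)$. Each change has the sign of $h$, so by \eqref{eq:fixedh} the determinant does not decrease. At the end, $T_i=F_i/F_C$ and hence $h_iT_i=q_i$.
\item At fixed $h_iT_i=q_i$, lower the rates to those of the isolated ring. The derivative \eqref{eq:fixedq} is non-positive, so again the determinant does not decrease.
\end{enumerate}
Thus $\det K\geq\Gamma$ as long as $K$ is admissible. Suppose that admissibility is lost at some first point. There, all proper principal minors are non-negative, and the submatrix with some state $i$ removed is singular. We expand $\det K$ in the permutation cycles through $i$. The term with the factor $K_{ii}$ vanishes and all others are non-positive. The two directions of $C$ alone give $\det K\leq-\Pi_C^+-\Pi_C^-<\Gamma$, a contradiction.

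We arrive at an admissible ring matrix with $h_i=q_i/T_i^\circ$ and determinant at least $\Gamma$. Multiply the two off-diagonal entries of one edge at $o$ by $\mre^{z}$ in the direction of $C$ and by $\mre^{-z}$ against it. This lowers the determinant by exactly $\Gamma$, so the resulting matrix $K_z$ has $\det K_z\geq0$. Its submatrix without $o$ is an irreducible, non-singular M-matrix. Column $o$ of the adjugate of $K_z$ is therefore a strictly positive vector $\psi$ with $K_z\psi\geq0$. Multiplying row $i$ of this inequality by $T_i^\circ/\psi_i$ gives \eqref{eq:ring}, where $y_{ij}=\log(\psi_j/\psi_i)$, with $\pm z$ added on the tilted edge.

\end{document}
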